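\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,microtype}
\usepackage[totalwidth=430pt,totalheight=640pt]{geometry}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Acal}{\mathscr A}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Eigenline holonomy and exceptional Hitchin metrics]{Holonomy of eigenline bundles and the asymptotics of exceptional Hitchin metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Cao's theorems on the asymptotics of the Hitchin metrics of types $E_6$, $E_7$, $E_8$ and on the modularity of the corresponding ALG gravitational instantons. No model solutions or gluing are used. A degree bound for the eigenline bundle of the Higgs field shows that its holonomy is a Lipschitz function on the moduli space, at bounded distance from the coordinate on the Picard variety. The asymptotics then follow from interior estimates for Ricci-flat K\"ahler metrics. We obtain decay of order two in the spectral coordinates, and exponential decay for vanishing graded residues, with constants independent of the parabolic weights.
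\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The moduli spaces of parabolic Higgs bundles of types $E_6$, $E_7$, $E_8$ are hyperk\"ahler four-manifolds fibered by elliptic curves over a line. Cao~\cite{Cao} determined their Hitchin metrics at infinity and deduced that they exhaust the ALG gravitational instantons with cone parameter $1/3$, $1/4$ or $1/6$. We give a shorter proof of both results. It improves the polynomial rate in the spectral coordinates from every order below $1/4$ to order two. The same estimate covers weights in the interior and on the boundary of the alcoves.

The metric was introduced by Hitchin~\cite{Hitchin}. On punctured curves it rests on Simpson's harmonic metrics~\cite{Simpson1990} and on the quotient constructions of Konno and Biquard--Boalch~\cite{Konno,BB}. Gaiotto--Moore--Neitzke~\cite{GMN} conjectured that it approaches the semiflat metric exponentially. Comparison theorems were proved by Mazzeo--Swoboda--Weiss--Witt, Dumas--Neitzke, Fredrickson and Mochizuki on compact curves~\cite{MSWW,DN,Fredrickson,MochizukiMetric}, and by Fredrickson--Mazzeo--Swoboda--Weiss for parabolic bundles of rank two~\cite{FMSW}. These proofs approximate the harmonic metric and then the harmonic representatives of tangent vectors.

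Cao carried out this program for a strongly parabolic family of rank three~\cite{CaoThree} and then for all the exceptional families~\cite{Cao}. The latter proof constructs wild harmonic bundles as models near the punctures, estimates them uniformly in their parameters, and glues them to a flat metric. It then corrects the glued metric and builds horizontal and vertical representatives. Vanishing residues and boundary weights each need a further construction.

Modularity was conjectured by Boalch; see~\cite{Boalch} and~\cite[Conjecture~1.2]{FMSWTorelli}. Besides the asymptotics, its proof in~\cite{Cao} uses the period formula of Dimakis--Fredrickson--Yae~\cite{DFY} and the Torelli theorem of Chen--Viaclovsky--Zhang~\cite{CVZ}. We use both for the same purpose. Neither enters our proof of the asymptotics.

\subsection{The moduli spaces and their ends}

Let $X=\mathbb P^1$, $D=\{0,1,\infty\}$ and $X^*=X\setminus D$. We fix one of the types
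\[
 (n;e_0,e_1,e_\infty)=(3;3,3,3),\quad(4;4,4,2),\quad(6;6,3,2)
\]
and put $m_p=n/e_p$. A local coordinate at $p\in D$ is denoted by $x$. Let $\mathscr B$ be the space of complex arrays $\sigma=(\sigma_{p,j})_{0\le j<e_p}$ with $\sum_j\sigma_{p,j}=0$. An \emph{object} with residues $\sigma$ consists of a bundle $E$ of rank $n$ with trivial determinant, a chain of lattices
\[
 E=E^0_p\supset E^1_p\supset\dots\supset E^{e_p}_p=xE
\]
at each $p$ with quotients of length $m_p$, and a trace-free field $\Phi:E\to E\otimes K_X(D)$. The residue of $\Phi$ must preserve the chain and act on $E^j_p/E^{j+1}_p$ by the scalar $\sigma_{p,j}$.

The weights range over the set $\overline{\Acal}$ defined by
\[
 \textstyle\sum_j\alpha_{p,j}=0,\qquad \alpha_{p,0}\le\dots\le\alpha_{p,e_p-1}\le\alpha_{p,0}+1 ,
\]
whose interior is $\Acal$. A subbundle of degree $d$ with induced graded dimensions $k_{p,j}$ has parabolic degree $d+\sum k_{p,j}\alpha_{p,j}$. An object is stable (semistable) if this is negative (nonpositive) for all nonzero proper invariant subbundles.

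We call $\xi=(\alpha,\sigma)\in\overline{\Acal}\times\mathscr B$ \emph{separated} if, for each $p$, the pairs $(\alpha_{p,j}\bmod\Z,\sigma_{p,j})$ are distinct. This is automatic for $\alpha\in\Acal$. For separated $\xi$, the moduli space $\M_\xi$ of stable objects carries the Hitchin metric $g_H$, with K\"ahler forms $\omega_1,\omega_2,\omega_3$ and holomorphic symplectic form $\Omega=\omega_2+\ii\omega_3$.

Put $\zeta=e^{2\pi\ii/n}$. Let $\tau_\infty=\ii$ for $n=4$ and $\tau_\infty=e^{2\pi\ii/3}$ otherwise, and set $b=\operatorname{Im}\tau_\infty$ and $\Lambda_\infty=2\pi b^{-1/2}(\Z+\tau_\infty\Z)$. The spectral coordinates~\eqref{eq:UV}, which are those of~\cite{Cao}, identify the end of the Hitchin fibration with
\begin{equation}\label{eq:model}
 \bigl(\{|U|>R_0\}\times\C/\Lambda_\infty\bigr)\big/\bigl((U,V)\sim(\zeta U,\zeta^{-1}V)\bigr),\qquad R=|U|.
\end{equation}
The flat metric $g_0=|\dd U|^2+|\dd V|^2$ has Levi-Civita connection $\nabla_0$, K\"ahler form $\omega_{1,0}$, and holomorphic symplectic form $\Omega_0=\omega_{2,0}+\ii\omega_{3,0}=\dd U\wedge\dd V$.

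\begin{theorem}\label{thm:main}
For every $N>0$ there are positive constants $R_0$, $c$ and $C_k$, $k\ge0$, such that the following holds for every separated $\xi=(\alpha,\sigma)$ with $|\sigma|\le N$.
\begin{enumerate}
\item[(i)] For $R\ge R_0$ and every $k\ge0$,
\[
 |\nabla_0^k(g_H-g_0)|_{g_0}+\sum_{j=1}^3|\nabla_0^k(\omega_j-\omega_{j,0})|_{g_0}\le C_kR^{-2-k}.
\]
\item[(ii)] If $\sigma=0$, the left side is at most $C_ke^{-cR}$, and $\Omega=\Omega_0$.
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem~1.2]{Cao} and the estimate in~\cite[Theorem~1.4]{Cao}. Strictly semistable objects are allowed to exist. The proof is completed in Section~\ref{sec:end}.

\subsection{Completeness, periods and modularity}

Section~\ref{sec:lattice} recalls a lattice $\Lambda$ with radical $\Z F$ and a homomorphism $P_\xi:\Lambda\to\R^3$ that is affine in $\xi$. The period domain is
\[
 \mathcal D=\{P\in\operatorname{Hom}(\Lambda,\R^3):\ P(F)=(4\pi^2,0,0),\ P(\Gamma)\ne0\text{ if }\Gamma^2=-2\}.
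\]
The set $\mathscr U$ of \emph{admissible} parameters consists of those $\xi\in\overline{\Acal}\times\mathscr B$ with $P_\xi\in\mathcal D$.

\begin{theorem}\label{thm:ALG}
Suppose that $\xi$ is separated and that every semistable object is stable. Then $(\M_\xi,g_H)$ is a connected, complete, nonflat ALG gravitational instanton, of order two in the spectral coordinates. Both hypotheses hold for all $\xi\in\mathscr U$.
\end{theorem}

Let $\M_*$ be a moduli space with $\sigma=0$ and generic weights. The components of its central fiber are spheres, which identify $H_2(\M_*,\Z)$ with $\Lambda$. The Dehn twists about them generate a group $G$ of compactly supported diffeomorphisms.

\begin{theorem}\label{thm:periods}
For each $\xi\in\mathscr U$, some diffeomorphism $\M_*\to\M_\xi$ pulls the Hitchin structure back to one that has periods $P_\xi$ and order two in the spectral coordinates of $\M_*$. Moreover, $\{P_\xi\circ g_*:\xi\in\mathscr U,\ g\in G\}=\mathcal D$.
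\end{theorem}

\begin{theorem}\label{thm:modularity}
Let $n=3$, $4$ or $6$. After a homothety and a hyperk\"ahler rotation, any ALG gravitational instanton with cone parameter $1/n$ is isometric to $(\M_\xi,g_H)$ for some $\xi\in\mathscr U$, by a map preserving the ordered triple of K\"ahler forms.
\end{theorem}

These statements are due to Cao~\cite[Theorems~1.3--1.6]{Cao}, except that here the spectral coordinates need no correction. We prove them in Sections~\ref{sec:complete} and~\ref{sec:periods}. The rational elliptic compactification of~\cite[Theorem~1.1]{Cao} is not needed, and we do not reprove it. No result of~\cite{Cao} is assumed.

\subsection{Outline of the proof}

Representatives of tangent vectors bound $g_H$ from above, and they must be controlled up to the punctures. We bound $g_H$ from below instead, so that the part of the $L^2$ integral near the punctures can be discarded.

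The eigenlines of the Higgs field form a line bundle on the spectral curve. Hitchin's equation makes its curvature nonpositive, so the total curvature is bounded by a degree. In Section~\ref{sec:holonomy} we define an averaged holonomy $\widehat V$ of this line bundle and deduce from the degree bound that
\[
 |\widehat V-V|\le C,\qquad |\dd U|^2+|\dd\widehat V|^2\le(1+\epsilon)g_H .
\]
This is the main new step, and it contains all of our estimates for harmonic metrics.

By the Cheng--Yau estimate, the holomorphic fiber coordinate then has bounded gradient. Since the volume form is known, $g_H$ and $g_0$ are uniformly equivalent. Comparing $g_H$ with its translates along the fibers shows that it is exponentially close to its average. The average differs from the semiflat metric by one bounded, almost holomorphic function on the base. The symmetry of order $n\ge3$ forces this function to be $O(R^{-2})$, and for $\sigma=0$ the circle action forces it to vanish.

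Several ingredients are borrowed. Section~\ref{sec:spectral} is a condensed form of the spectral correspondence in~\cite[Section~3]{Cao}, which extends~\cite{BNR}. The use of the volume form to reverse an inequality between metrics, Lemmas~\ref{lem:interior} and~\ref{lem:admissible}, the passage to boundary periods by continuity, and the Dehn twists also appear in~\cite{Cao}. Interior estimates on the universal cover of the fibers go back to Gross--Tosatti--Zhang~\cite{GTZ}. For related arguments that deduce convergence from boundedness, see~\cite{JianShi}.

\section{Preliminaries}

\subsection{Harmonic metrics and the Hitchin metric}

We take the construction of $g_H$ from Simpson~\cite{Simpson1990} and Biquard--Boalch~\cite[Theorems~0.1, 0.2, 5.4 and~6.1]{BB}. For $\alpha\in\Acal$, see also~\cite[Theorem~3.33]{CFW} and~\cite[Section~4]{DFY}. The $L^2$ norm of a one-form is $\|a\|^2=\int\tr(a\wedge*a^\dagger)$.

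\begin{theorem}\label{thm:foundation}
Let $\xi$ be separated.
\begin{enumerate}
\item[(i)] A stable object has a unique metric $h$ of determinant one over $X^*$ that solves $F_h+[\Phi,\Phi^\dagger]=0$ and is mutually bounded with $\operatorname{diag}(|x|^{2\alpha_{p,j}})$ in frames adapted to the chains. It varies smoothly in holomorphic families.
\item[(ii)] The space $\M_\xi$ is a smooth complex surface with a hyperk\"ahler metric. Along a path with velocity $Z$, the Hermitian bundles can be identified smoothly so that the variation $(a,\varphi)$ of the Chern connection and the Higgs field is orthogonal to the gauge orbit. Then
\begin{equation}\label{eq:L2}
 g_H(Z,Z)=\|a\|^2+2\|\varphi\|^2,\qquad
 \Omega(Z_1,Z_2)=2\int\tr\bigl(\varphi_1\wedge a_2^{0,1}-\varphi_2\wedge a_1^{0,1}\bigr).
\end{equation}
The last integral depends only on the Dolbeault classes of the pairs $(a_i^{0,1},\varphi_i)$.
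\end{enumerate}
\end{theorem}

The normalization is that of~\cite{Cao}. We use no uniformity of the bounds in~(i).

Biquard--Boalch prescribe a semisimple residue on each graded piece of the filtration by real weights. This covers separated parameters on the boundary of $\Acal$. Indeed, on such a piece the residue is annihilated by $\prod(\operatorname{Res}\Phi-\sigma_{p,j})$, where $j$ runs over the labels having that weight modulo $\Z$. These scalars are distinct. The residue is therefore semisimple, and its eigenprojections recover the chain. They are polynomials in the residue, so this also holds in families. In frames diagonalizing the graded residues, a holomorphic family lies in the configuration space of~\cite{BB}, where the implicit function theorem gives the smooth dependence in~(i).

\subsection{Estimates for Ricci-flat metrics}

We use the gradient estimate of Cheng--Yau~\cite{ChengYau} in the following form. If $u$ is harmonic on a relatively compact unit ball in a Ricci-flat four-manifold, then $|\dd u|\le C\sup|u|$ at the center, with $C$ universal.

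\begin{lemma}\label{lem:interior}
Let $g$ and $g'$ be Ricci-flat K\"ahler metrics on a Euclidean ball of radius $r$ in $\C^2$, with eigenvalues in $[K^{-1},K]$. At the center,
\[
 |\partial^kg|\le C_{k,K}r^{-k},\qquad |\partial^k(g-g')|\le C_{k,K}r^{-k}\sup|g-g'| .
\]
\end{lemma}

\begin{proof}
By scaling, take $r=1$. The first bound holds on every smaller ball by the local estimate~\cite[Corollary~1.2]{SW}, applied to a stationary K\"ahler--Ricci flow. Both metrics satisfy
\[
 g^{k\bar l}\partial_k\partial_{\bar l}g_{i\bar j}=g^{k\bar l}g^{p\bar q}\,\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar l}.
\]
Subtracting gives a homogeneous linear system for $g-g'$. Its principal part is a scalar uniformly elliptic operator, and its coefficients are bounded in every $C^k$. Schauder estimates give the second bound.
\end{proof}

\subsection{Numerical classes}\label{sec:lattice}

Following~\cite{Cao}, let $\Lambda$ be the group of integer arrays $(r,d,k)$ with $\sum_jk_{p,j}=r$ for each $p$, modulo $(n,0,(m_p)_{p,j})$. Put $F=(0,-1,0)$ and
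\begin{gather*}
 (r,d,k)\cdot(r',d',k')=rr'-\textstyle\sum k_{p,j}k'_{p,j},\\
 P_\xi(r,d,k)=\Bigl(-4\pi^2\bigl(d+\textstyle\sum k_{p,j}\alpha_{p,j}\bigr),\ 8\pi^2\textstyle\sum k_{p,j}\sigma_{p,j}\Bigr)\in\R\oplus\C=\R^3 .
\end{gather*}
With $\varepsilon_{p,j}$ the unit arrays, consider $\Gamma_*=(1,0,\sum_p\varepsilon_{p,0})$ and $\Gamma_{p,j}=(0,0,\varepsilon_{p,j}-\varepsilon_{p,j-1})$ for $1\le j<e_p$, where we add $F$ to the single class $\Gamma_{0,n-1}$. Then $F=n\Gamma_*+\sum m_p(e_p-j)\Gamma_{p,j}$. These classes generate $\Lambda$, as one sees by removing first $r$, then $k$, then $d$. Their number is the rank of $\Lambda$, and their pairings form the negative affine Cartan matrix of type $E_6$, $E_7$ or $E_8$. Thus $\Lambda$ is even and negative semidefinite, with radical $\Z F$. Its classes of square $-2$ are the real roots. We write $\mathsf W$ for its affine Weyl group.

\section{Spectral curves and the semiflat metric}\label{sec:spectral}

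In Sections~\ref{sec:spectral}--\ref{sec:end}, $\xi$ is separated and $|\sigma|\le N$. Constants and thresholds may depend on $N$, but not otherwise on $\xi$ or on the object.

\subsection{The Hitchin base}

We write the spectral differential as $\eta=y\,\dd z/(z(z-1))$. A characteristic polynomial then has the form $y^n+\sum_{k=2}^na_k(z)y^{n-k}$ with $a_k\in H^0(\mathcal O(k))$. Near $p$ we drop the index $p$ and write
\[
 \eta=v\,\dd x/x,\qquad \Phi=H\,\dd x/x,\qquad \Pi(v)=\textstyle\prod_j(v-\sigma_j).
\]
Put $r_3=r_4=z(z-1)$ and $r_6=z(z-1)^2$. As a section of $\mathcal O(n)$, $r_n$ vanishes to order $m_p$ at $p$. Let $-t$ be the coefficient of $z^{\deg r_n}$ in $a_n$.

\begin{lemma}\label{lem:base}
There is a polynomial $\mathcal F_\sigma$ of the above form, with each $a_k$ a homogeneous polynomial of degree $k$ in $\sigma$, such that every object has characteristic polynomial $\mathcal F_\sigma-tr_n$. For every $t$, the expression of $\mathcal F_\sigma-tr_n$ in the frame $\dd x/x$ has the form
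\begin{equation}\label{eq:local}
 \Pi^m+\sum_{l=1}^mx^lc_l(x,v)\,\Pi^{m-l},\qquad \deg_vc_l<e .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Pi(H(0))=0$, the matrix $\Pi(v)(v-H(0))^{-1}$ is polynomial in $v$. The identity
\[
 \det(v-H)=\Pi^m\det\bigl(1-(v-H(0))^{-1}(H-H(0))\bigr)
\]
shows that the coefficient of $x^l$ is divisible by $\Pi^{m-l}$ for $0\le l<m$. By expansion in powers of $\Pi$, this condition is equivalent to~\eqref{eq:local}.

Let $a_{k,l}$ be the coefficient of $x^lv^{n-k}$. As $\Pi^{m-l}$ is monic of degree $n-el$, divisibility expresses each $a_{k,l}$ with $k>el$ linearly through the $a_{k',l}$ with $k'\le el$. The coefficients are homogeneous of degree $k-k'$ in $\sigma$. So the condition prescribes the first $\lceil k/e_p\rceil$ Taylor coefficients of $a_k$ at $p$ in terms of the preceding $a_{k'}$.

For $k=1$ it holds because $\sum_j\sigma_j=0$. For $2\le k<n$ one has $\sum_p\lceil k/e_p\rceil=k+1$ in each of the three types, so Hermite interpolation determines $a_k$ uniquely. For $k=n$ the sum is $n$, and $a_n$ is determined up to a multiple of $r_n$. Homogeneity follows by induction on $k$.
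\end{proof}

\subsection{The spectral correspondence}

Let $Y_0$ be the normalization of $y^n=r_n(z)$. It has $m_p$ points of ramification index $e_p$ over $p$ and no other ramification. It is connected because $m_0=1$. The form $\eta_0=y\,\dd z/(z(z-1))$ has neither zeros nor poles on $Y_0$, so the genus is one. For $\lambda\neq0$, let $\pi:Y_\lambda\to X$ be the normalized spectral curve at $t=\lambda^n$.

\begin{proposition}\label{prop:spectral}
For large $|\lambda|$, the curve $Y_\lambda$ is the fiber at $\gamma=\sigma/\lambda$ of a smooth proper family over a ball in $\mathscr B$ with central fiber $Y_0$. The map $L\mapsto\pi_*L$ is a holomorphic $n$-fold covering from
\[
 \mathcal E=\{(\lambda,L):\ |\lambda|\text{ large},\ L\in\Pic^n(Y_\lambda)\}
\]
onto the end of the Hitchin fibration, and it is bijective on each fiber. If $\sigma=0$, all $\lambda\ne0$ are allowed.
\end{proposition}

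\begin{proof}
By homogeneity, dividing $y$ by $\lambda$ turns the spectral equation into $\mathcal F_\gamma=r_n$. For small $\gamma$ its roots are simple outside three fixed small discs. Over such a disc we adjoin $u=\Pi/x$, obtaining
\begin{equation}\label{eq:blowup}
 \Pi(v)=xu,\qquad Q(u):=u^m+\textstyle\sum_lc_lu^{m-l}=0 .
\end{equation}
At $\gamma=0$, the polynomial $Q$ is $u^m$ minus a unit, so its roots are simple and nonzero. By the implicit function theorem in $(x,u)$, the equations~\eqref{eq:blowup} define $m$ disjoint smooth branches with coordinate $v$, on each of which $u$ is a unit. They vary holomorphically with $\gamma$. This gives the family of normalizations. Its fibers are connected, so the spectral curves are irreducible, and every object with such a spectral curve is stable.

We return to the unscaled variables. For any object, $\Pi(H)E\subset xE$. Thus $\Pi(H)/x$ is holomorphic, and it is annihilated by $Q$ by Cayley--Hamilton. Hence $E$ is a torsion-free module of rank one over $\pi_*\mathcal O_{Y_\lambda}$. So $E=\pi_*L$ for a line bundle $L$, and $\deg L=\chi(E)=n$. We have
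\[
 \textstyle\prod_{i<j}(H-\sigma_i)E\subset E^j .
\]
Both lattices have colength $jm$, because $v-\sigma_i$ has one simple zero on each branch, lying over $x=0$. They are therefore equal. Conversely, these products define a chain for every $L$, since $\Pi/x$ is a unit. A local Poincar\'e bundle gives a holomorphic family of objects. Hence $\mathcal E\to\M_\xi$ is a locally injective holomorphic map of smooth surfaces, and so it is locally biholomorphic.
\end{proof}

\subsection{Coordinates on the end}

The period lattice of $\eta_0$ is a module over the principal ideal domain $\Z[\zeta]=\Z[\tau_\infty]$. We may thus choose a basis $A,B$ of $H_1(Y_0,\Z)$ with periods $A_0$ and $\tau_\infty A_0$. Then $A\cdot B=1$. We represent $A$ and $B$ by curves over $X^*$ and transport them to $Y_\lambda$. Every $L\in\Pic^n(Y_\lambda)$ is the product of $\pi^*\mathcal O(1)$ and a flat bundle $(\C,\dd+\ii\chi)$, where $\chi$ is a closed real form with periods $\theta=(\theta_A,\theta_B)$. The \emph{spectral coordinates} are
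\begin{equation}\label{eq:UV}
 U=2\ii\sqrt b\,A_0\lambda,\qquad V=(\theta_B-\tau_\infty\theta_A)/\sqrt b .
\end{equation}
Let $\widetilde{\mathcal E}$ be the cover of $\mathcal E$ on which $\theta\in\R^2$. A tensor is $O'(R^{-a})$ if its $k$th derivatives for $\nabla_0$ are $O(R^{-a-k})$ for every $k\ge0$. It is $O'(e^{-cR})$ if they are all $O(e^{-cR})$.

Put $\nu=2\ii\,\partial_U\eta$, the derivative being taken at fixed $z$ and $\sigma$. On a branch $x=\Pi(v)/u(v,U)$, one finds $\partial_U\eta=\partial_U\log u\,\dd v$. Thus $\nu$ is holomorphic on $Y_\lambda$.

Over any compact subset of $X^*$ and for large $R$, matching the rescaled roots identifies the coverings $Y_\lambda$ and $Y_0$. Since $\mathcal F_\gamma=y^n+O(|\gamma|^2)$, there we have
\begin{equation}\label{eq:eta}
 \eta=\lambda\bigl(\eta_0+O(R^{-2})\bigr),\qquad \nu=\nu_0+O(R^{-2}),\qquad \nu_0=\eta_0/(\sqrt b\,A_0).
\end{equation}
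Note that $\|\nu_0\|^2=2$. The periods $q_A,q_B$ of $\nu$ are holomorphic in $U$, so $(q_A,q_B)=b^{-1/2}(1,\tau_\infty)+O'(R^{-2})$. Define
\begin{equation}\label{eq:W}
 \begin{gathered}
 W=\int_{Y_\lambda}\nu\wedge\chi=q_A\theta_B-q_B\theta_A,\\
 \vartheta=q_A\,\dd\theta_B-q_B\,\dd\theta_A=\dd V+O'(R^{-2}),\qquad
 \kappa=\operatorname{Im}(\bar q_Aq_B)=1+O'(R^{-2}).
 \end{gathered}
\end{equation}
Up to a constant factor, $W$ is the Serre pairing of $\nu$ with the class $[\ii\chi^{0,1}]\in H^1(\mathcal O)$. Hence $(U,W)$ are holomorphic coordinates on $\widetilde{\mathcal E}$. The forms $\dd U,\vartheta$ are a $(1,0)$-coframe on $\mathcal E$, and $\frac\ii2\vartheta\wedge\bar\vartheta=\kappa\,\dd\theta_A\wedge\dd\theta_B$. The semiflat metric is $g_{\mathrm{sf}}=\kappa|\dd U|^2+\kappa^{-1}|\vartheta|^2$. For $\sigma=0$ we have exactly $W=V$, $\vartheta=\dd V$ and $\kappa=1$.

The deck transformation $\lambda\mapsto\zeta\lambda$ keeps the curve and $L$, and multiplies $\nu$ by $\zeta^{-1}$. It acts on $\theta$ by an integral matrix, which by continuity is the same as for $\sigma=0$. Its action is therefore
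\begin{equation}\label{eq:deck}
 (U,V,\vartheta)\longmapsto(\zeta U,\zeta^{-1}V,\zeta^{-1}\vartheta),
\end{equation}
and the end is identified with~\eqref{eq:model}.

Finally, let $Z_2$ be a vertical vector. By the Dolbeault lemma, its class $[\ii\dot\chi^{0,1}]$ contains a form $\upsilon$ vanishing over the three discs. The direct image of $\upsilon$ is diagonal with respect to the eigenlines of $\Phi$, and it represents $Z_2$ with zero Higgs variation. Its trace is $\bar\partial$-exact and does not contribute to~\eqref{eq:L2}. For any $Z_1$, the diagonal entries of $\varphi_1$ are the eigenvalue variations $\dd U(Z_1)\nu/2\ii$. Thus $\Omega(Z_1,Z_2)=-\ii\,\dd U(Z_1)\int\nu\wedge\upsilon=\dd U(Z_1)\,\dd W(Z_2)$, that is,
\begin{equation}\label{eq:Omega}
 \Omega=\dd U\wedge\dd W=\dd U\wedge\vartheta .
\end{equation}
Since $2\omega_1^2=\Omega\wedge\bar\Omega$, the Hermitian matrix of $g_H$ has determinant one in both coframes $(\dd U,\dd W)$ and $(\dd U,\vartheta)$.

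\section{Eigenline bundles and their holonomy}\label{sec:holonomy}

The surjection $\pi^*E\to L$ exhibits $L^{-1}$ as a subbundle of $\pi^*E^*$, on which the transpose of $\Phi$ acts by $\eta$. The dual metric is harmonic for this transpose, and dualizing preserves the norms in~\eqref{eq:L2}. In this section $h$, $\nabla$, $\Phi$, $a$ and $\varphi$ refer to the dual bundle. We write $\Phi=H\,\dd z$ in a local coordinate $z$ on $X^*$. We denote by $w$ a local unit section of $L^{-1}$, and by $\perp$ the component orthogonal to $L^{-1}$.

\subsection{The degree bound}

The Fubini--Study metric and the flat unitary structure give a reference norm $|\cdot|_0$ on $L^{-1}=\pi^*\mathcal O(-1)\otimes(\C,\dd-\ii\chi)$. Define $\psi$ on $\pi^{-1}(X^*)$ by $|\cdot|_h=e^\psi|\cdot|_0$. Up to an additive constant, it depends only on the point of $\mathcal E$. In the resulting unitary trivialization, the Chern connection of $(L^{-1},h)$ is the product of the fixed connection on $\pi^*\mathcal O(-1)$ and
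\begin{equation}\label{eq:connection}
 \dd-\ii(\chi-*\dd\psi).
\end{equation}
The next lemma rests on the Chern--Weil formula for an invariant subbundle; compare~\cite{Simpson1988}.

\begin{lemma}\label{lem:degree}
For large $R$, with $Y_\lambda$ given the flat metric $|\nu|^2$,
\begin{equation}\label{eq:degree}
 \|(\nabla w)^\perp\|^2+\|(\Phi^\dagger w)^\perp\|^2\le C,\qquad \|\dd\psi\|_{L^1(Y_\lambda)}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be a local holomorphic generator of $L^{-1}$. Hitchin's equation gives
\[
 \partial_z\partial_{\bar z}|\ell|^2=|\nabla_z\ell|^2+|H^\dagger\ell|^2-|H\ell|^2 .
\]
If $H\ell=\mu\ell$, then $H^\dagger\ell=\bar\mu\ell+(H^\dagger\ell)^\perp$. Hence
\begin{equation}\label{eq:Bochner}
 \partial_z\partial_{\bar z}\log|\ell|^2=|(\nabla_zw)^\perp|^2+|(H^\dagger w)^\perp|^2\ge0 .
\end{equation}
All weights satisfy $|\alpha_{p,j}|<1$. By Theorem~\ref{thm:foundation}(i), the function $\log|x\ell|$ is thus bounded above near each point over $D$, so it extends subharmonically. Consequently $\psi\in L^1(Y_\lambda)$, and
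\[
 \tfrac\ii\pi\partial\bar\partial\psi+\pi^*\omega_{\mathrm{FS}}+[\pi^*D]
\]
is a positive measure on $Y_\lambda$. Here $\omega_{\mathrm{FS}}$ has mass one, so the total mass is $4n$. Together with~\eqref{eq:Bochner} and $(\nabla_{\bar z}w)^\perp=0$, this proves the first bound.

It also shows that $\frac\ii\pi\partial\bar\partial\psi$ has total variation at most $8n$. The gradient of the Green function of a flat torus is integrable, and our tori range over a compact family. The second bound follows.
\end{proof}

\subsection{Almost orthogonality}

The following is a weak form of Simpson's main estimate~\cite{Simpson1990}. Mochizuki proved it with an exponential rate~\cite[Corollary~2.6]{Mochizuki}. We derive what we need from Lemma~\ref{lem:degree}.

\begin{lemma}\label{lem:orthogonal}
Let $X'\subset X^*$ be compact. For large $R$, the unit eigenvectors $w_1,\dots,w_n$ at any point of $X'$ satisfy $|\langle w_i,w_j\rangle|\le C_{X'}R^{-1}$ for $i\ne j$.
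\end{lemma}

\begin{proof}
It suffices to prove this on $|z|<1$, for a coordinate disc $\{|z|\le3\}\subset X^*$. By~\eqref{eq:eta}, the eigenvalues $\mu_i$ of $H$ on this disc differ by at least $cR$. Put
\[
 u=-\log|w_1\wedge\dots\wedge w_n|^2=\textstyle\sum_i\log|\ell_i|^2-\log|\ell_1\wedge\dots\wedge\ell_n|^2\ge0 .
\]
The last term is harmonic, so $u$ is subharmonic and $\int\Delta u\le C$ by~\eqref{eq:degree} and~\eqref{eq:Bochner}. We have $(\bar\mu_j-\bar\mu_i)\langle w_i,w_j\rangle=\langle(H^\dagger w_i)^\perp,w_j\rangle$. Expanding the Gram determinant and using~\eqref{eq:degree} again, we get
\begin{equation}\label{eq:Gram}
 \int(1-e^{-u})\le C\sum_{i\ne j}\int|\langle w_i,w_j\rangle|^2\le CR^{-2}.
\end{equation}

Let $u^+\ge u$ be the harmonic function equal to $u$ on $|z|=3$. Green's formula gives $\int(u^+-u)\le C$. By~\eqref{eq:Gram}, $u\le1$ on half of the unit disc when $R$ is large. Hence $u^+\le C$ at some point of that disc, and Harnack's inequality gives $u\le u^+\le C$ on $|z|\le2$. Now~\eqref{eq:Gram} yields $\int_{|z|\le2}u\le CR^{-2}$, and the mean value inequality yields $u\le CR^{-2}$ on $|z|<1$. Finally, $|\langle w_i,w_j\rangle|^2\le1-e^{-u}\le u$.
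\end{proof}

\subsection{The averaged holonomy}

\begin{proposition}\label{prop:key}
For every $\epsilon>0$ there are constants $R_\epsilon,C_\epsilon$ and a smooth complex function $\widehat V$ on $\widetilde{\mathcal E}\cap\{R>R_\epsilon\}$ such that $\widehat V-V$ descends to $\mathcal E$, $|\widehat V-V|\le C_\epsilon$, and
\begin{equation}\label{eq:Lipschitz}
 |\dd U(Z)|^2+|\dd\widehat V(Z)|^2\le(1+\epsilon)\,g_H(Z,Z)
\end{equation}
for every real tangent vector $Z$.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$. Near each point of $Y_0$ over $D$, write $\nu_0=\dd f$ with $f$ vanishing at that point. Cut $f$ off on a small disc and subtract the differential of the result from $\nu_0$. This differential stays bounded as the disc shrinks. We obtain a closed form $\rho$ with the periods of $\nu_0$, supported away from $\pi^{-1}(D)$, with $\|\rho-\nu_0\|\le\delta$.

Let $X'$ be the complement of three open discs so small that $Y'=\pi^{-1}(X')$ contains $A$, $B$ and the support of $\rho$ in its interior. Constants may now depend on $\delta$. For large $R$ we regard $Y'$ as a subset of $Y_\lambda$, as in~\eqref{eq:eta}, and define
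\[
 \widehat V=\int_{Y'}\rho\wedge(\chi-*\dd\psi)=V-\int_{Y'}\rho\wedge*\dd\psi .
\]
The second equality is the bilinear relation on $Y_\lambda$. The function $\widehat V$ is smooth by Theorem~\ref{thm:foundation}(i), and $|\widehat V-V|\le C$ by Lemma~\ref{lem:degree}.

Represent $Z$ by a path with variation $(a,\varphi)$ as in Theorem~\ref{thm:foundation}(ii), and restrict it to $X'$. Write $\varphi=\dot H\,\dd z$ and $\dot Hw_i=\sum_jc_{ji}w_j$. Differentiating $Hw_i=\mu_iw_i$ gives
\[
 \dot\mu_i=c_{ii},\qquad \dot w_i\equiv\sum_{j\ne i}\frac{c_{ji}}{\mu_i-\mu_j}\,w_j\pmod{w_i}.
\]
By Lemma~\ref{lem:orthogonal},
\begin{equation}\label{eq:perturb}
 \textstyle\sum_i|\dot\mu_i|^2\le(1+CR^{-1})|\dot H|^2,\qquad |\dot w_i^\perp|\le CR^{-1}|\dot H| .
\end{equation}
The forms $\dot\mu_i\,\dd z$ are the values of $\dd U(Z)\nu/2\ii$ on the sheets. Also $\|\nu\|_{L^2(Y')}\ge\sqrt2-\delta-CR^{-1}$, because $\rho$ vanishes outside $Y'$. Therefore
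\begin{equation}\label{eq:dU}
 (\sqrt2-\delta-CR^{-1})\,|\dd U(Z)|\le2(1+CR^{-1})\|\varphi\| .
\end{equation}

Next we identify the eigenline bundles along the path by normalized orthogonal projection, so that $\dot w\perp w$. This differs from the identification underlying~\eqref{eq:connection} by a smooth path of maps $Y'\to\mathrm U(1)$. The variation of the connection thus changes by an exact form, which pairs to zero with $\rho$. The local connection form is $\langle\nabla w,w\rangle$, and $\langle\nabla\dot w,w\rangle=-\langle\dot w,\nabla w\rangle$. Hence
\[
 \dd\widehat V(Z)=\ii\int_{Y'}\rho\wedge\bigl(\langle aw,w\rangle+\langle\nabla w,\dot w\rangle-\langle\dot w,\nabla w\rangle\bigr).
\]
Only $(\nabla w)^\perp$ enters the last two terms. By~\eqref{eq:degree} and~\eqref{eq:perturb}, they contribute at most $CR^{-1}\|\varphi\|$.

The form $\beta=\ii\langle aw,w\rangle$ on $Y'$ is real, and $\|\beta\|\le(1+CR^{-1})\|a\|$ by Lemma~\ref{lem:orthogonal}. Since $\nu_0$ has type $(1,0)$, we have $|\int\nu_0\wedge\beta|\le\sqrt2\,\|\beta^{0,1}\|=\|\beta\|$. Thus
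\begin{equation}\label{eq:dV}
 |\dd\widehat V(Z)|\le(1+\delta)(1+CR^{-1})\|a\|+CR^{-1}\|\varphi\| .
\end{equation}
Take $\delta$ small and then $R$ large. Inequality~\eqref{eq:Lipschitz} follows from~\eqref{eq:L2}, \eqref{eq:dU} and~\eqref{eq:dV}.
\end{proof}

\section{The Hitchin metric on the end}\label{sec:end}

\subsection{Uniform equivalence}

\begin{proposition}\label{prop:equivalence}
The fibers of $\mathcal E$ have $g_H$-area $4\pi^2$. There are $R_1$ and $C$ such that $C^{-1}g_0\le g_H\le Cg_0$ for $R\ge R_1$.
\end{proposition}

\begin{proof}
All fibers have the same area $\mathsf a$, because $\omega_1$ is closed. On a fiber, $\widehat V$ defines a map to $\C/\Lambda_\infty$ homotopic to the diffeomorphism $V$. So $4\pi^2\le(1+\epsilon)\mathsf a$ by~\eqref{eq:Lipschitz}. Having determinant one, the metric can be written as
\[
 g_H=u^{-1}|\dd U|^2+u\,|\vartheta+u'\,\dd U|^2
\]
for functions $u>0$ and $u'$. Inequality~\eqref{eq:Lipschitz} gives $u\le1+\epsilon$, so $\mathsf a\le4\pi^2(1+\epsilon)\kappa$. Letting $R\to\infty$ and then $\epsilon\to0$ shows that $\mathsf a=4\pi^2$.

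Now fix $\epsilon=1$. Take a point of $\widetilde{\mathcal E}$ with $R\ge R_\epsilon+2$ and $\theta\in[0,2\pi]^2$. Along a path of $g_H$-length at most one from this point, $U$ and $\widehat V$ change by at most $\sqrt2$. As $\widehat V-V$ is bounded, so is $\theta$. Hence the unit ball about the point is relatively compact, and $|W|\le C$ on it. The holomorphic function $W$ is harmonic, so the Cheng--Yau estimate bounds $\dd W$ at the center. There we obtain
\[
 |\dd U|^2+|\dd W|^2\le Cg_H .
\]
Both Hermitian forms have determinant one, so a reverse inequality holds as well. At this point $\dd W=\dd V+O(R^{-2})$ by~\eqref{eq:W}. Every point of $\mathcal E$ with large $R$ has such a lift.
\end{proof}

\subsection{Averaging over the fibers}

For $s\in\R^2$, let $T_s$ be the translation $\theta\mapsto\theta+s$. It preserves $g_0$, $\dd U$ and $\vartheta$, and in particular it is holomorphic. Let $\bar g$ be the average of $T_s^*g_H$ over $s\in(\R/2\pi\Z)^2$.

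\begin{proposition}\label{prop:average}
There is $c>0$ such that $g_H-\bar g=O'(e^{-cR})$. Each derivative $\nabla_0^kg_H$ is bounded.
\end{proposition}

\begin{proof}
Put $S_s=g_H-T_s^*g_H$. For $\varrho\ge R_1$, let $M(\varrho)$ be the supremum of $|S_s|_{g_0}$ over all $s$ and all points with $R\ge\varrho$. By Proposition~\ref{prop:equivalence}, $M\le C$.

Let $r\ge1$, and take a point of $\widetilde{\mathcal E}$ with $\theta\in[0,2\pi]^2$ and $R\ge R_1+2r$. Consider the Euclidean ball of radius $r$ about it in the coordinates $(U,W)$. On this ball $|U|\ge R_1+r$ and $|\theta|\le Cr\le C|U|$. By~\eqref{eq:W}, the derivatives of $W-V$ of order $k\ge1$ are therefore $O(|U|^{-1-k})$. After increasing $R_1$, it follows that $g_0$ is uniformly equivalent to the Euclidean metric of the ball. It also follows that the change of coordinates, rescaled by $r$, has bounded derivatives of all orders.

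We can thus apply Lemma~\ref{lem:interior} to $g_H$ and $T_s^*g_H$. At the center,
\begin{equation}\label{eq:iterate}
 |\nabla_0^kg_H|\le C_kr^{-k},\qquad |\nabla_0^kS_s|\le C_kr^{-k}M(R-r),
\end{equation}
with $C_k$ independent of $r$. Each coefficient of $S_s$ in the coordinates $(U,V)$ has mean zero on every fiber, and the fibers have a fixed $g_0$-diameter. So the case $k=1$ gives
\[
 M(\varrho)\le C'r^{-1}M(\varrho-r)\qquad(\varrho\ge R_1+2r).
\]
Fix $r\ge2C'$. Iteration yields $M(\varrho)\le Ce^{-c\varrho}$ with $c=r^{-1}\log2$. By~\eqref{eq:iterate}, all derivatives of $S_s$ decay at this rate. It remains to average over $s$.
\end{proof}

\subsection{The averaged metric}

\begin{proposition}\label{prop:form}
There is a function $f(U)=O'(R^{-2})$ such that
\begin{equation}\label{eq:final}
 g_H=\kappa|\dd U|^2+\kappa^{-1}|\vartheta+f\,\dd U|^2+O'(e^{-cR}).
\end{equation}
If $\sigma=0$, then $f=0$.
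\end{proposition}

\begin{proof}
The metric $\bar g$ is K\"ahler and translation invariant, and its fibers have area $4\pi^2$. Hence
\[
 \bar g=\kappa_1|\dd U|^2+\kappa^{-1}|\vartheta+f\,\dd U|^2
\]
for smooth functions $\kappa_1$ and $f$ on the base. By Proposition~\ref{prop:equivalence}, $|f|\le C$. The determinant of $\bar g$ is $\kappa_1/\kappa$ and that of $g_H$ is one. So Proposition~\ref{prop:average} gives $\kappa_1=\kappa+O'(e^{-cR})$, and~\eqref{eq:final} holds.

The deck transformation~\eqref{eq:deck} normalizes the translations and so preserves $\bar g$. Therefore
\begin{equation}\label{eq:symmetry}
 f(\zeta U)=\zeta^{-2}f(U).
\end{equation}
If $\sigma=0$, the map $\Phi\mapsto\zeta\Phi$ is an isometry of $\M_\xi$, and it lifts to $(U,V)\mapsto(\zeta U,V)$. Then also $f(\zeta U)=\zeta^{-1}f(U)$, so $f=0$.

In general, define real one-forms $\beta_A,\beta_B$ on the base by $q_A\beta_B-q_B\beta_A=f\,\dd U$. The K\"ahler form of $\bar g$ is
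\[
 \tfrac\ii2\kappa_1\,\dd U\wedge\dd\bar U+(\dd\theta_A+\beta_A)\wedge(\dd\theta_B+\beta_B).
\]
It is closed, so $\beta_A$ and $\beta_B$ are closed. Their $(0,1)$-parts are $q_A\bar f\,\dd\bar U/(2\ii\kappa)$ and $q_B\bar f\,\dd\bar U/(2\ii\kappa)$. Differentiating their definition gives
\begin{equation}\label{eq:CR}
 \partial_{\bar U}f=\frac{q_Aq_B'-q_Bq_A'}{2\ii\kappa}\,\bar f ,
\end{equation}
and the coefficient on the right is $O'(R^{-3})$.

We now apply the classical similarity principle. Let $\mathsf k=\partial_{\bar U}f/f$ where $f\ne0$ and $R>R_1$, and let $\mathsf k=0$ elsewhere. Then $\mathsf k$ is bounded in $L^1(\C)\cap L^\infty(\C)$. Its Cauchy transform $u=\mathsf k*(\pi U)^{-1}$ is thus bounded, and it solves $\partial_{\bar U}u=\mathsf k$. The form $\mathsf k\,\dd\bar U$ is invariant under $U\mapsto\zeta U$, and hence so is $u$.

It follows that $e^{-u}f$ is a bounded holomorphic function on $R>R_1$ satisfying~\eqref{eq:symmetry}. The exponents in its Laurent series are nonpositive and congruent to $-2$ modulo $n$. Since $n\ge3$, they are at most $-2$. The Schwarz lemma gives $|f|\le CR^{-2}$. Interior estimates for~\eqref{eq:CR} on discs of radius $R/2$ give the bounds for the derivatives.
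\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The leading term of~\eqref{eq:final} is Hermitian in the coframe $(\dd U,\vartheta)$, so $\omega_1$ has the corresponding expansion. Part~(i) follows from~\eqref{eq:W}, \eqref{eq:Omega} and~\eqref{eq:final}. If $\sigma=0$, then $\kappa=1$, $\vartheta=\dd V$ and $f=0$, which gives~(ii). No constant in the proof depended on $\alpha$.
\end{proof}

Since $\beta_A$ and $\beta_B$ are closed, the leading term of~\eqref{eq:final} is locally the pullback of $g_{\mathrm{sf}}$ under a translation of the fibers. So for all residues, $g_H$ is exponentially close to a translate of the semiflat metric.

\section{Complete ALG metrics}\label{sec:complete}

Consider the affine functions $d+\sum k_{p,j}\alpha_{p,j}$ with $0<r<n$ and $0\le k_{p,j}\le m_p$. They are nonconstant because $m_0=1$, and only finitely many have a zero on $\overline{\Acal}$. We call $\alpha\in\Acal$ \emph{generic} if none of them vanishes at $\alpha$. We use the following result of Dimakis--Fredrickson--Yae.

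\begin{theorem}[{\cite[Section~6 and Theorem~6.9]{DFY}}]\label{thm:DFY}
For generic $\alpha$ and every $\sigma$, there is an isometry $\Lambda\to H_2(\M_\xi,\Z)$ under which the periods of $(\omega_1,\omega_2,\omega_3)$ are $P_\xi$.
\end{theorem}

Their basis corresponds to the classes $\Gamma_*,\Gamma_{p,j}$, and their complex symplectic form is $-\Omega$.

\begin{lemma}\label{lem:admissible}
If $\xi\in\mathscr U$, then $\xi$ is separated and every semistable object is stable.
\end{lemma}

\begin{proof}
If $i\ne j$, $\alpha_{p,j}-\alpha_{p,i}=d\in\Z$ and $\sigma_{p,i}=\sigma_{p,j}$, then $(0,d,\varepsilon_{p,i}-\varepsilon_{p,j})$ has square $-2$ and zero periods. So $\xi$ is separated.

Suppose that some object is strictly semistable. A nonzero invariant subbundle $E'$ of parabolic degree zero and least rank is stable. Its class $\Gamma=(r,d,k)$ satisfies $P_\xi(\Gamma)=0$, by the residue theorem for $\tr(\Phi|_{E'})$. Consider the complex
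\[
 [\Phi,\cdot\,]:\operatorname{ParEnd}E'\longrightarrow\operatorname{SParEnd}E'\otimes K_X(D),
\]
formed from the endomorphisms that preserve the induced chains and those that shift them. It is self-dual under Serre duality, and $\mathbb H^0=\C$ by stability. Its Euler characteristic is therefore at most $2$. By Riemann--Roch it equals $\sum k_{p,j}^2-r^2=-\Gamma^2$. Since $0<r<n$, we have $\Gamma\notin\Z F$, so $\Gamma^2$ is negative and even. Hence $\Gamma^2=-2$, contrary to admissibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ALG}]
Choose generic rational weights $\alpha'$ so close to $\alpha$ that each of the above affine functions that is nonzero at $\alpha$ keeps its sign. An $\alpha$-stable object is then $\alpha'$-stable, and an $\alpha'$-semistable object is $\alpha$-semistable. Thus $\M_\xi=\M_{\alpha',\sigma}$ as complex surfaces, and $H_2(\M_\xi,\Z)\simeq\Lambda$ by Theorem~\ref{thm:DFY}.

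The Hitchin map is proper on the moduli space of all semistable parabolic Higgs bundles with weights $\alpha'$, by Yokogawa~\cite{Yokogawa}. The trace and residue conditions are closed, so $t:\M_\xi\to\C$ is proper. The end therefore has compact complement. By Theorem~\ref{thm:main}, the metric is complete and ALG of order two, and its curvature is $O(R^{-4})$ and square integrable.

The end is connected, so any other component would be a compact K\"ahler surface. It would carry a class of positive square, and $\Lambda$ has none. Finally, a complete noncompact flat four-manifold retracts onto a compact flat manifold of dimension at most three, so it has $b_2\le3$. Here $b_2\ge7$, so $g_H$ is not flat. The last assertion of the theorem is Lemma~\ref{lem:admissible}.
\end{proof}

\section{Periods and modularity}\label{sec:periods}

\subsection{Periods at admissible parameters}

\begin{lemma}\label{lem:deform}
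Let $\xi(s)=(\alpha(s),\sigma)$, $0\le s\le s_0$, be a segment of separated parameters, and let $K\subset\M_{\xi(0)}$ be compact. For small $s$ there are open embeddings of a fixed neighborhood of $K$ into $\M_{\xi(s)}$, under which the three K\"ahler forms converge to those of $\M_{\xi(0)}$ as $s\to0$.
\end{lemma}

\begin{proof}
We add a parameter to the construction in~\cite[Sections~2--5]{BB}. There $\M_\xi$ is the quotient of the irreducible solutions in an affine space $(\nabla_\xi,\Phi_\xi)+\mathcal V$ by a Banach Lie group $\mathcal G$ of unitary gauge transformations. The reference pair lives on a fixed Hermitian bundle over $X^*$. Near $p$ it equals $(\dd+\ii\alpha_p\,\dd\arg x,\ \sigma_p\,\dd x/x)$, with diagonal matrices $\alpha_p$ and $\sigma_p$, and we take it affine in $\xi$.

Elements of the Sobolev space $\mathcal V$ decay like $|x|^\delta$ in the cylindrical metric. Elements of $\mathcal G$ converge at this rate to matrices commuting with $\alpha_p$ and $\sigma_p$. The quotient is the same for every $\delta>0$ below all the nonzero indicial roots
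\[
 \bigl((k+\alpha_{p,i}-\alpha_{p,j})^2+4|\sigma_{p,i}-\sigma_{p,j}|^2\bigr)^{1/2},\qquad k\in\Z .
\]
At a separated parameter, such a root vanishes only for $i=j$ and $k=0$. So the centralizer does not depend on $s$, and the nonzero roots have a common positive lower bound. One space $\mathcal V$ and one group $\mathcal G$ therefore serve for the whole segment.

Hitchin's equations and the Coulomb condition define a smooth map of $(s,v)\in[0,s_0]\times\mathcal V$. At an irreducible solution its derivative in $v$ is onto and the gauge Laplacian is invertible, as in the construction for fixed $s$. By the implicit function theorem with a parameter, the Coulomb slices make $\bigcup_s\M_{\xi(s)}$ a manifold on which $s$ is a submersion. The $L^2$ pairing on $\mathcal V$ is fixed, and the projection orthogonal to the gauge orbits is smooth in $(s,v)$. Hence the K\"ahler forms vary smoothly. The flow of any lift of $\partial_s$ gives the embeddings.
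\end{proof}

\begin{proposition}\label{prop:periods}
The conclusion of Theorem~\ref{thm:DFY} holds for every $\xi\in\mathscr U$.
\end{proposition}

\begin{proof}
Choose a segment with $\xi(0)=\xi$ and $\alpha(s)$ generic for $s>0$. We apply Lemma~\ref{lem:deform} to a large sublevel set of $|t|$, which is a deformation retract of $\M_\xi$. With Theorem~\ref{thm:DFY}, we obtain maps $j_s:H_2(\M_\xi,\Z)\to\Lambda$ that preserve the pairing, such that $P_{\xi(s)}\circ j_s$ converges to the periods of $\M_\xi$.

Only finitely many classes in $\Lambda$ have a given square and bounded first period, since $\Lambda/\Z F$ is definite and $F$ has first period $4\pi^2$. So $j_s$ is a constant map $j$ along some sequence $s\to0$, and the periods of $\M_\xi$ are $P_\xi\circ j$. The fiber class has square zero and area $4\pi^2$, so $j$ sends it to $F$. We know that $H_2(\M_\xi,\Z)\simeq\Lambda$. Modulo the radicals, $j$ is thus an isometric embedding of a definite lattice in itself. Hence $j$ is bijective.
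\end{proof}

\subsection{Changes of marking}

Let $\M_*=\M_{\alpha,0}$ with $\alpha$ generic. Over $t\ne0$ the correspondence of Proposition~\ref{prop:spectral} is algebraic, and it identifies $\M_*$ with $(\C^*\times\C/\Lambda_\infty)/\langle\zeta\rangle$. Both $\M_*$ and the minimal resolution of $(\C\times\C/\Lambda_\infty)/\langle\zeta\rangle$ are proper over the $t$-line. Both have trivial canonical bundle, so they are relatively minimal elliptic surfaces. By uniqueness of the relatively minimal model, the identification extends over $t=0$; compare~\cite{Groechenig}.

Thus $\M_*$ retracts onto its central fiber. This fiber consists of a central sphere and three chains of $e_p-1$ spheres, one chain for each quotient singularity. All these spheres have square $-2$. We identify $H_2(\M_*,\Z)$ with $\Lambda$ by sending them to the classes $\Gamma_*,\Gamma_{p,j}$.

\begin{lemma}\label{lem:marking}
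The group $G$ acts on $\Lambda$ as $\mathsf W$. Every isometry of $\Lambda$ fixing $F$ is induced by a diffeomorphism of $\M_*$ that preserves $R$, $g_0$ and the forms $\omega_{j,0}$ outside a compact set.
\end{lemma}

\begin{proof}
A sphere of square $-2$ has a neighborhood diffeomorphic to $T^*S^2$. The Dehn twist about it has compact support and induces the reflection in its class~\cite{Seidel}. This proves the first statement.

An isometry fixing $F$ permutes the real roots and the alcoves that they define. Since $\mathsf W$ is transitive on the alcoves, the isometry is the product of an element of $\mathsf W$ and an automorphism of the affine diagram. These automorphisms are the permutations of chains of equal length. For $n=6$ there is only the identity. For $n=3$ and $n=4$, the translations $V\mapsto V+V_0$ with $\zeta V_0\equiv V_0$ permute the three, respectively two, fixed points of $\zeta$ transitively. For $n=3$, the map $(U,V)\mapsto(-U,-V)$ exchanges two of them. These maps preserve the flat triple, lift to the resolution, and generate all diagram automorphisms.
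\end{proof}

\subsection{Period realization and modularity}

We need three facts about ALG gravitational instantons with the model~\eqref{eq:model}.
\begin{enumerate}
\item[(a)] Each has coordinates of order two~\cite[Theorem~A]{ChenChen}. By~\cite[Theorem~E]{CV}, it can then be pulled back to $\M_*$ so that its metric and triple have order two in the spectral coordinates.
\item[(b)] Its period triple is nonzero on every class of square $-2$~\cite[Theorem~1.7]{CVZ}.
\item[(c)] If two such structures on $\M_*$ have order two in the same coordinates and have equal periods, then a diffeomorphism carries the metric and triple of one to those of the other~\cite[Theorem~1.5]{CVZ}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
Let $\xi\in\mathscr U$. By Theorem~\ref{thm:ALG} and~(a), we can pull $\M_\xi$ back to $\M_*$. By Proposition~\ref{prop:periods}, the resulting periods are $P_\xi\circ j$ for an isometry $j$ of $\Lambda$. The asymptotics give $F$ the periods $(4\pi^2,0,0)$, so $jF=F$. A further pullback by the diffeomorphism of Lemma~\ref{lem:marking} inducing $j^{-1}$ gives the periods $P_\xi$.

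For the second statement, we drop the inequalities on $\alpha$. The map $\xi\mapsto P_\xi$ is injective, since the values on the $\Gamma_{p,j}$ give the consecutive differences of the weights and of the residues. By a dimension count, it is an affine isomorphism onto $\{P:P(F)=(4\pi^2,0,0)\}$. Each wall of $\Acal$ is the zero set of the first period of a real root $(0,d,\varepsilon_{p,i}-\varepsilon_{p,j})$. Hence $\overline{\Acal}$ contains a closed alcove of $\mathsf W$, and so it meets every orbit. As $\mathsf W$ preserves $\mathcal D$, every $P\in\mathcal D$ is a translate under $\mathsf W$ of some $P_\xi$ with $\xi\in\mathscr U$, and every such translate lies in $\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modularity}]
The cone parameter $1/n$ determines the modulus $\tau_\infty$ of the limiting torus. After a homothety and a rotation, the instanton has the model~\eqref{eq:model} with its ordered triple. We pull it back to $\M_*$ by~(a). Its periods lie in $\mathcal D$, by the asymptotics and~(b). Since $G$ consists of compactly supported maps, Theorem~\ref{thm:periods} provides a Hitchin structure on $\M_*$ with the same periods and with order two in the same coordinates. The two structures are isomorphic by~(c).
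\end{proof}

\begin{thebibliography}{99}

\bibitem{BNR} A.~Beauville, M.~S.~Narasimhan and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989).

\bibitem{BB} O.~Biquard and P.~Boalch, \emph{Wild non-abelian Hodge theory on curves}, Compos. Math. \textbf{140} (2004).

\bibitem{Boalch} P.~Boalch, \emph{Wild character varieties, meromorphic Hitchin systems and Dynkin diagrams}, in Geometry and Physics, Vol.~II, Oxford Univ. Press, 2018.

\bibitem{Cao} S.~Cao, \emph{Asymptotics of Hitchin metrics and modularity of exceptional ALG gravitational instantons}, arXiv:2611.25655.

\bibitem{CaoThree} S.~Cao, \emph{Asymptotics of the moduli spaces of parabolic $\mathrm{SL}(3,\C)$-Higgs bundles}, arXiv:2610.21303.

\bibitem{ChenChen} G.~Chen and X.~Chen, \emph{Gravitational instantons with faster than quadratic curvature decay (II)}, J. Reine Angew. Math. \textbf{756} (2019).

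\bibitem{CV} G.~Chen and J.~Viaclovsky, \emph{Gravitational instantons with quadratic volume growth}, arXiv:2110.06498.

\bibitem{CVZ} G.~Chen, J.~Viaclovsky and R.~Zhang, \emph{Torelli-type theorems for gravitational instantons with quadratic volume growth}, arXiv:2112.07504.

\bibitem{ChengYau} S.-Y.~Cheng and S.-T.~Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975).

\bibitem{CFW} B.~Collier, L.~Fredrickson and R.~Wentworth, \emph{Conformal limits for parabolic $\mathrm{SL}(n,\C)$-Higgs bundles}, arXiv:2407.16798.

\bibitem{DFY} P.~Dimakis, L.~Fredrickson and A.~Yae, \emph{Hyperk\"ahler periods in families of parabolic Higgs bundle moduli spaces}, arXiv:2611.21990.

\bibitem{DN} D.~Dumas and A.~Neitzke, \emph{Asymptotics of Hitchin's metric on the Hitchin section}, arXiv:1802.07200.

\bibitem{Fredrickson} L.~Fredrickson, \emph{Exponential decay for the asymptotic geometry of the Hitchin metric}, arXiv:1810.01554.

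\bibitem{FMSW} L.~Fredrickson, R.~Mazzeo, J.~Swoboda and H.~Weiss, \emph{Asymptotic geometry of the moduli space of parabolic $\mathrm{SL}(2,\C)$-Higgs bundles}, arXiv:2001.03682.

\bibitem{FMSWTorelli} L.~Fredrickson, R.~Mazzeo, J.~Swoboda and H.~Weiss, \emph{ALG gravitational instantons and Hitchin moduli spaces, I: Torelli parameters}, arXiv:2603.17020.

\bibitem{GMN} D.~Gaiotto, G.~Moore and A.~Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. \textbf{234} (2013).

\bibitem{Groechenig} M.~Groechenig, \emph{Hilbert schemes as moduli of Higgs bundles and local systems}, Int. Math. Res. Not. (2014).

\bibitem{GTZ} M.~Gross, V.~Tosatti and Y.~Zhang, \emph{Collapsing of abelian fibred Calabi--Yau manifolds}, arXiv:1108.0967.

\bibitem{Hitchin} N.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987).

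\bibitem{JianShi} W.~Jian and Y.~Shi, \emph{A ``boundedness implies convergence'' principle and its applications to collapsing estimates in K\"ahler geometry}, arXiv:1904.11261.

\bibitem{Konno} H.~Konno, \emph{Construction of the moduli space of stable parabolic Higgs bundles on a Riemann surface}, J. Math. Soc. Japan \textbf{45} (1993).

\bibitem{MSWW} R.~Mazzeo, J.~Swoboda, H.~Weiss and F.~Witt, \emph{Asymptotic geometry of the Hitchin metric}, arXiv:1709.03433.

\bibitem{Mochizuki} T.~Mochizuki, \emph{Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces}, arXiv:1508.05997.

\bibitem{MochizukiMetric} T.~Mochizuki, \emph{Comparison of the Hitchin metric and the semi-flat metric in the rank two case}, arXiv:2407.05188.

\bibitem{Seidel} P.~Seidel, \emph{Lagrangian two-spheres can be symplectically knotted}, J. Differential Geom. \textbf{52} (1999).

\bibitem{SW} M.~Sherman and B.~Weinkove, \emph{Interior derivative estimates for the K\"ahler--Ricci flow}, Pacific J. Math. \textbf{257} (2012).

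\bibitem{Simpson1988} C.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem{Simpson1990} C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem{Yokogawa} K.~Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. \textbf{33} (1993).

\end{thebibliography}
\end{document}
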